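\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}^{eq}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\res}{\operatorname{res}}
\title{Elimination of imaginaries in Shelah expansions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
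\begin{document}
\maketitle

\begin{abstract}
We classify the imaginaries of every expansion by externally definable sets of an algebraically closed valued field, a $p$-adically closed field or a real closed field. More generally, let $K$ be a dp-minimal valued field whose residue field is algebraically closed or finite, or a dp-minimal ordered field, with predicates for the classes of certain finite quotients of $K^\times$. The main results are as follows.
\begin{thm}
Every externally definable set is interdefinable, without parameters, with one $\Oo$-submodule of some $K^r$ (in the ordered case, with one ordering of the vector space $K^r$).
\end{thm}
\begin{thm}
Every expansion of $K$ by externally definable sets eliminates imaginaries down to codes for its definable submodules (respectively, orderings).
\end{thm}
These expansions need not be definably spherically complete, and codes for split modules do not suffice.
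\end{abstract}

\tableofcontents

\section{Introduction}

A subset of $M^n$ is \emph{externally definable} if it is the trace of a set definable in an elementary extension of $M$. Shelah \cite{Sh} proved that naming all such sets preserves NIP. The resulting structure $M^{Sh}$ has become a basic tool in the study of fields, for instance in \cite{Jah,J2}, since it defines all convex subrings and all coarsenings of a definable valuation. This paper determines what is interpretable in it, and in every structure between $M$ and $M^{Sh}$, for the classical NIP fields.

For the fields themselves the answer is known. Haskell, Hrushovski and Macpherson \cite{HHM} showed that algebraically closed valued fields eliminate imaginaries in the geometric sorts. Analogous results are due to Mellor \cite{Mel} for real closed valued fields and to Hrushovski, Martin and Rideau \cite{HMR} for $p$-adic fields. In equicharacteristic zero, Vicar\'ia \cite{Vic} treated algebraically closed residue fields and value groups with finite spines, by coding all definable $\Oo$-submodules of $K^r$. Hils and Rideau-Kikuchi \cite{HRK} and Rideau-Kikuchi and Vicar\'ia \cite{RKV} obtained weak elimination relative to the residue field and the value group, and allowed additional structure on these. On the ordered side, Eleftheriou, Hasson and Keren \cite{EHK} eliminated imaginaries up to families of cuts in weakly o-minimal structures that are non-valuational.

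The valued fields in these works are definably spherically complete, so that their definable modules split into modules of rank one (see \cite[Section 3.1]{RKV}). Shelah expansions lose this property unless the field is maximal, because every chain of balls becomes definable. Likewise, the Shelah expansion of a non-archimedean real closed field is valuational. To our knowledge the imaginaries of these structures have not been described, even for algebraically closed or real closed fields.

We consider fields $K$ of the following three types.
\begin{enumerate}
\item[(I)] A dp-minimal non-trivially valued field with algebraically closed residue field.
\item[(II)] A dp-minimal non-trivially valued field with finite residue field.
\item[(III)] A dp-minimal ordered field.
\end{enumerate}
Type (I) includes all models of ACVF and $\mathbb{C}((t))$. Type (II) includes $p$-adically closed fields and $\mathbb{Q}_p((t))$. Type (III) includes real closed fields and $\R((t))$. By Johnson's classification \cite{J2}, every infinite dp-minimal field that is not algebraically closed carries a valuation or an ordering of one of these types.

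Let $\chi_n$ be the natural map $K^\times\to\Gamma/n\Gamma$ in type (I), and $K^\times\to K^\times/(K^\times)^n$ in types (II) and (III). Its target is finite. The language $\Ll$ is the one-sorted language of valued, or ordered, rings with a predicate for each fibre of each $\chi_n$. These predicates are already $\emptyset$-definable in ACVF, in $\mathbb{Q}_p$ and in real closed fields. An \emph{ordering of $K^r$} is the positive cone of a total order that makes $K^r$ an ordered $K$-vector space.

\begin{theorem}\label{main1}
Let $K$ be of type (I) or (II), and let $X\subseteq K^n$ be externally definable. There is an $\Oo$-submodule $W$ of some $K^r$ such that $(K,X)$ and $(K,W)$ have the same $\emptyset$-definable sets. The same holds in type (III), with $W$ an ordering of $K^r$.
\end{theorem}

\begin{theorem}\label{main2}
Let $T$ be the theory of an expansion of $K$ by any family of externally definable sets. In types (I) and (II), every imaginary of $T$ is interdefinable with the code of a definable $\Oo$-submodule of some $K^r$. In type (III), it is interdefinable with the code of a definable ordering of some $K^r$.
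\end{theorem}

This is full elimination of imaginaries, and there is no restriction on the characteristic. It applies to $K^{Sh}$, to an algebraically closed field with any chain of valuations, and to a real closed field with any family of convex predicates. When no set is added, it gives back the module forms of the results of \cite{HHM,HMR} and of the dp-minimal theorem of \cite{Vic}. In general the geometric sorts and the stabilizer sorts of \cite{Vic} are not enough (Proposition \ref{example}).

We use the idea of Hrushovski \cite{Hru}, Johnson \cite{J1} and Vicar\'ia \cite{Vic} that a type is recorded by modules in the spaces of polynomials of bounded degree. We apply it to the type of an external parameter of $X$, which lives in the original language. No quantifier elimination for the expansion is therefore needed. That type is only invariant, as are the types in \cite{HMR}, and its modules need not split. We deal with this by showing that invariant modules are determined by definable ones, and by replacing separated bases with monic polynomials of least leading monomial, in the spirit of MacLane's key polynomials.

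The sections are arranged as follows.
\begin{itemize}
\item \emph{Section \ref{prel}} collects the background and gives a normal form for externally definable sets.
\item \emph{Section \ref{val}} shows that such a set is determined by a valuation on a polynomial ring, and that an invariant valuation is determined by definable modules.
\item \emph{Section \ref{exist}} produces invariant valuations.
\item \emph{Section \ref{finite}} codes finite sets of modules, over an arbitrary valued field.
\item \emph{Section \ref{ord}} supplies the corresponding tools for ordered fields.
\item \emph{Section \ref{final}} proves the two theorems and shows that non-split modules are necessary.
\end{itemize}

\section{Preliminaries}\label{prel}

We write $\Oo$, $\mm$, $k$ and $\Gamma$ for the valuation ring, its maximal ideal, the residue field and the value group. ``Submodule'' means $\Oo$-submodule.

\subsection{Model theory}

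\begin{fact}[\cite{Sh}]\label{shelah}
If $M$ is NIP, then $M^{Sh}$ is NIP and every set definable in $M^{Sh}$ is externally definable in $M$.
\end{fact}

\begin{remark}\label{scheme}
By compactness, $X=\varphi(M,c)$ for some external $c$ if and only if $X$ agrees on each finite set with $\varphi(M,b)$ for some $b$ in $M$. This condition depends only on the theory of $(M,X)$.
\end{remark}

By a \emph{monster model} $\M$ we mean a special model whose cardinality has sufficiently large cofinality. All its reducts, also after naming a small set, are then saturated and strongly homogeneous with respect to small sets \cite[Section 10.4]{Hod}. Parameter sets are small and may contain imaginaries. An object is \emph{$A$-invariant} if $\Aut(\M/A)$ preserves it.

\begin{lemma}\label{beth}
Let $\M$ be a monster model expanding an $\Ll$-structure $K$. Let $X$ be a definable set and $\mathcal{W}$ a small family of definable sets. Suppose that every $\Ll$-automorphism of $K$ preserving each member of $\mathcal{W}$ preserves $X$. Then $X$ is $\emptyset$-definable in $(K,W_1,\dots,W_s)$ for some $W_1,\dots,W_s\in\mathcal{W}$.
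\end{lemma}
\begin{proof}
By strong homogeneity of $(K,(W)_{W\in\mathcal W})$, no type of this structure is realized both in $X$ and outside $X$. Apply compactness.
\end{proof}

\begin{fact}[{\cite[Proposition 2.13]{HP}}]\label{hp}
Let $T$ be a one-sorted NIP theory. Suppose that, for every $A=\acl(A)$, each $1$-type over $A$ in the home sort has an $A$-invariant global extension. Then the same holds for all types over such $A$.
\end{fact}

\subsection{Dp-minimal fields}

\begin{fact}[\cite{JSW,J2}]\label{dp}
In types (I) and (II) the valuation is henselian and every $\Gamma/n\Gamma$ is finite. In type (II), $K$ has characteristic zero and $\Oo/n\Oo$ is finite for all $n\ge1$. A field of type (III) is elementarily equivalent to an ordered field $\R((\Gamma))$ with every $\Gamma/n\Gamma$ finite.
\end{fact}

Put $\rho_n=0$ in type (I) and $\rho_n=2v(n)$ in type (II). In both cases, using Hensel's lemma in the second,
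\begin{equation}\label{rho}
[0,\rho_n]\text{ is finite, and }\chi_n(1+\varepsilon)=1\text{ whenever }v(\varepsilon)>\rho_n .
\end{equation}
In type (III), every element of an interval $[1/N,N]$ with $N\in\mathbb N$ is an $n$-th power.

\begin{fact}[\cite{Pas}; {\cite[Theorem 1 and Section 4]{HH}}]\label{pas}
Let $K$ be of type (I), or henselian of residue characteristic zero. In the presence of an angular component $\ac$, every formula in field variables $x$ is equivalent to a Boolean combination of conditions
\[
P(x)=0,\qquad \psi(v(P_1(x)),\dots,v(P_s(x))),\qquad \theta(\ac(P_1(x)),\dots,\ac(P_s(x))),
\]
which does not depend on the choice of $\ac$. Here the polynomials are over $\Z$, $\psi$ is a formula of ordered groups and $\theta$ is a formula of rings. In type (II) there is such a description for any compatible system of angular components $\ac_j\colon K^\times\to(\Oo/\mm^j)^\times$, with $\theta$ a condition on these finite rings. Such systems exist when $K$ is $\aleph_1$-saturated.
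\end{fact}

\begin{fact}[\cite{CH}; see {\cite[Section 5]{JSW}}]\label{oag}
If every $\Gamma/n\Gamma$ is finite, each definable subset of $\Gamma^s$ is a Boolean combination of sets $\{\gamma:\ell(\gamma)\in C\}$. Here $\ell$ is a $\Z$-linear form, and $C$ is an end segment or a coset of some $n\Gamma$.
\end{fact}

\subsection{A normal form for externally definable sets}

A formula $\varphi(x,y)$ is \emph{basic} if it is a Boolean combination of conditions ``$P\neq0$ and $\chi_n(P)=\kappa$'' and of inequalities, which are $v(P)\le v(Q)$ in types (I), (II) and $P>0$ in type (III). Here $P,Q\in\Z[x,y]$.

\begin{proposition}\label{basic}
Every externally definable subset of $K^n$ has the form $\varphi(K,c)$, with $\varphi$ basic and $c$ in an elementary extension of $K$.
\end{proposition}
\begin{proof}
Let the set be the trace of a set $Y$ definable in a monster model $K'\succ K$. In type (III), Fact \ref{dp} lets us take $K'$ to be the reduct of a monster model of the theory of $(\R((\Gamma)),<,v)$. Treating parameters as variables, we may assume that $Y$ is $\emptyset$-definable in the pure valued or ordered field.

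\emph{Step 1: $Y$ is a Boolean combination of basic conditions and of conditions $\psi(v(P_1),\dots,v(P_s))$.} In type (II) this follows from Fact \ref{pas}, since a homomorphism $\ac_j$ to a finite group factors through some $\chi_n$.

In the other types, let $a,a'$ satisfy the same conditions of these forms. By compactness it is enough to show that they have the same type. The map $a\mapsto a'$ defines an isomorphism $f\colon E\to E'$ of valued subfields, which is elementary on value groups and order preserving in type (III). The induced map of residue fields extends to an automorphism $g$ of $k(K')$. Choose an angular component $\ac$, sign preserving in type (III). The rule
\[
\ac'(u f(x))=\res(u)\,g(\ac(x))\qquad(u\in\Oo^\times,\ x\in E^\times)
\]
is well defined. It extends to an angular component on $K'$, sign preserving in type (III), because $k^\times$ (respectively $k^{>0}$) is divisible. By Fact \ref{pas}, $a$ in $(K',\ac)$ and $a'$ in $(K',\ac')$ satisfy the same formulas. In type (III), both structures define the positive elements as the nonzero elements whose angular component is a square. Hence $a$ and $a'$ have the same type.

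\emph{Step 2: removing $\psi$.} We apply Fact \ref{oag}. The class of $v(P)$ modulo $n\Gamma$ is determined by $\chi_n(P)$. There remain the conditions $v(P)-v(Q)\in C$, where $PQ\neq0$ and $C$ is an end segment of $\Gamma(K')$. On points of $K'$, such a condition is equivalent to $v(tQ)\le v(P)$, or in type (III) to $tQ^2-P^2>0$, for an element $t$ realizing the appropriate cut in an elementary extension of $K'$. We add these elements $t$ to $c$.
\end{proof}

\subsection{Modules over valuation rings}

The first lemma is well known; see for example \cite{CM}.

\begin{lemma}\label{cara}
Every finite subset of $K^r$ is contained in the $\Oo$-span of at most $r$ of its elements. In particular, the $\Oo$-span $\langle Y\rangle$ of an $A$-definable set $Y\subseteq K^r$ is $A$-definable.
\end{lemma}
\begin{proof}
Given $r+1$ vectors, divide a non-trivial linear relation by a coefficient of least valuation. This puts one vector in the $\Oo$-span of the others.
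\end{proof}

For a submodule $W\subseteq K^r$, let $I_j(W)\subseteq K$ be the set of $j$-th coordinates of elements of $W\cap(K^j\times 0)$. A \emph{splitting basis} of $W$ is a basis with $u_j\in e_j+(K^{j-1}\times0)$ and $W=\bigoplus_j I_j(W)u_j$. We call $W$ \emph{split} if it has one.

\begin{fact}[{\cite[Section 2.4]{Vic}}, after \cite{K2}]\label{split}
Over a maximal valued field, every submodule of $K^r$ is split.
\end{fact}

\begin{fact}[\cite{K1}]\label{lift}
Let $K^*$ be a maximal immediate extension of a valued algebraic closure of $K$. Every automorphism of $(K,v)$ extends to an automorphism of $(K^*,v)$.
\end{fact}

\section{Valuations on polynomial rings}\label{val}

Let $(K,v)$ be a valued field and $y=(y_1,\dots,y_m)$. We write $V_m(K)$ for the compact space of quantifier-free types over $K$ of $m$-tuples $c$ in valued field extensions. We regard a point as a \emph{valuation} $w(P)=v(P(c))$ on $K[y]$, with $\infty$ allowed as a value. An automorphism $\sigma$ of $(K,v)$ acts on coefficients. It preserves $w$ exactly when
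\[
w(P)\le w(Q)\iff w(\sigma P)\le w(\sigma Q)\qquad\text{for all }P,Q.
\]
The monomial basis identifies the space $K[y]_{\le d}$ of polynomials of degree at most $d$ with some $K^r$.

\subsection{Minimal polynomials}

Order the monomials by degree and then lexicographically.

\begin{definition}
A monic polynomial $P$ with $w(P)<\infty$ is \emph{$w$-minimal} if no polynomial with smaller leading monomial has its value in $w(P)+\Gamma$.
\end{definition}

Since monomials are well ordered, every finite value of $w$ equals $w(\lambda P)$ for some $\lambda\in K^\times$ and some $w$-minimal $P$.

\begin{lemma}\label{minimal}
Suppose that $\sigma$ preserves $w$ and that $P$ is $w$-minimal. Then $w(\sigma P)=w(P)<w(\sigma P-P)$, and $w(\sigma P-P)\notin w(P)+\Gamma$.
\end{lemma}
\begin{proof}
The polynomial $\sigma P$ is $w$-minimal with the same leading monomial as $P$. So $\sigma P-P$ is zero or has a smaller leading monomial, and its value lies in neither $w(P)+\Gamma$ nor $w(\sigma P)+\Gamma$. The least of the three values $w(P)$, $w(\sigma P)$, $w(\sigma P-P)$ is attained at least twice. The claim follows.
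\end{proof}

\begin{proposition}\label{determine}
Let $c$ be a tuple in an elementary extension of $K$, let $\varphi$ be basic and let $\sigma$ be an $\Ll$-automorphism of $K$. In types (I) and (II), suppose that $\sigma$ preserves the valuation $w$ defined by $c$. In type (III), suppose that it preserves $\{P\in K[y]:P(c)>0\}$. Then $\sigma$ preserves $\varphi(K,c)$.
\end{proposition}
\begin{proof}
For $P\in\Z[x,y]$ we have $\sigma(P(a,y))=P(\sigma a,y)$. So we only need to show that $\chi_n((\sigma Q)(c))=\chi_n(Q(c))$ when $Q(c)\ne0$. Recall that $\chi_n(\sigma\lambda)=\chi_n(\lambda)$ for $\lambda\in K^\times$.

\emph{Type (I).} Write $w(Q)=w(\lambda P)$ with $P$ minimal. By Lemma \ref{minimal}, $w(\sigma Q)=w(\sigma(\lambda) P)$. Since $\chi_n$ depends only on the valuation, both sides equal $\chi_n(\lambda)\chi_n(P(c))$.

\emph{Type (II).} The finite ring $\Oo/n^2\mm$ does not grow in elementary extensions. Hence we can choose $\lambda$ and a minimal $P$ with $w(Q-\lambda P)>w(Q)+\rho_n$. The same inequality then holds for $\sigma Q$, $\sigma\lambda$ and $\sigma P$. The finite interval $[0,\rho_n]$ does not grow either, so Lemma \ref{minimal} gives $w(\sigma P-P)>w(P)+\rho_n$. By \eqref{rho},
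\[
\chi_n((\sigma Q)(c))=\chi_n(\sigma\lambda)\chi_n((\sigma P)(c))=\chi_n(\lambda)\chi_n(P(c))=\chi_n(Q(c)).
\]

\emph{Type (III).} Use the valuation whose ring is the convex hull of $\Z$. Then $\sigma$ preserves the resulting valuation on $K[y]$, and $\chi_n(|z|)$ depends only on the value of $z$. The argument for type (I) applies to $\chi_n(|\cdot|)$, and signs are preserved by hypothesis.
\end{proof}

\subsection{Coding invariant valuations}

Here $\M$ is a monster model of an arbitrary expansion of a valued field $K$.

\begin{proposition}\label{code}
Let $\sigma$ be an automorphism of $(K,v)$ that preserves every $A$-definable submodule of every $K^r$. Then $\sigma$ preserves every $A$-invariant submodule of $K^r$ and every $A$-invariant point of $V_m(K)$.
\end{proposition}
\begin{proof}
Let $W$ be an $A$-invariant submodule. It is the union of the modules $\langle p(\M)\rangle$, where $p$ ranges over the types over $A$ realized in $W$. By Lemma \ref{cara} and compactness,
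\[
\langle p(\M)\rangle=\bigcap_{Y\in p}\langle Y\rangle ,
\]
and each $\langle Y\rangle$ is $A$-definable. So $\sigma W=W$.

Now let $w$ be $A$-invariant. For $w$-minimal $P$, put
\[
W_P=\{Q:w(Q)\ge w(P)\},\qquad W_P^+=\{Q:w(Q)>w(P)\}.
\]
By Lemma \ref{minimal}, these modules are $A$-invariant, and so is $\{Q:w(Q)=\infty\}$. Intersecting with each $K[y]_{\le d}$, we see that $\sigma$ preserves all of them.

Let $w(Q)=w(\lambda P)$ with $P$ minimal and $\lambda\neq0$. This means that $Q\in\lambda(W_P\setminus W_P^+)$. Applying $\sigma$ gives $w(\sigma Q)=w(\sigma(\lambda)P)$. Therefore
\[
w(Q')\ge w(Q)\iff Q'\in\lambda W_P\iff\sigma Q'\in\sigma(\lambda)W_P\iff w(\sigma Q')\ge w(\sigma Q).\qedhere
\]
\end{proof}

\section{Existence of invariant valuations}\label{exist}

\subsection{Small orbits}

\begin{proposition}\label{orbit}
Let $G$ be a group of automorphisms of a non-trivially valued field $K$. Every non-empty closed $G$-invariant set $Z\subseteq V_m(K)$ contains a point whose orbit has size at most $2^{\aleph_0}$.
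\end{proposition}
\begin{proof}
Suppose first that $m=1$. Replace $K$ by a valued algebraic closure, $G$ by the group of all lifts of its elements, and $Z$ by its preimage. We may thus assume that $K$ is algebraically closed.

We count points and $K$ itself among the balls. An element of $V_1(K)$ is determined by the balls in which it lies. No ball is a finite union of proper subballs. Hence each non-empty chain of balls has a \emph{generic point}, which lies in exactly those balls that contain a member of the chain.

For a non-empty closed set $Z'\subseteq V_1(K)$, let $g(Z')$ be the generic point of the chain of all balls containing $Z'$. Suppose that $g(Z')\notin Z'$. Then each point of $Z'$ lies in a ball that does not contain $Z'$. By compactness, $Z'$ is covered by finitely many, and at least two, disjoint balls that meet it. The smallest ball $b(Z')$ containing these is closed, and it is the smallest ball containing $Z'$. Its maximal open subballs cut $Z'$ into finitely many, and at least two, non-empty closed pieces. Call them the children of $Z'$.

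Starting from $Z$, we obtain a finitely branching tree on which $G$ acts. If some node $Z'$ contains $g(Z')$, then $g(Z')$ has a finite orbit. Otherwise there is an infinite branch $Z_0\supsetneq Z_1\supsetneq\cdots$. Choose $w_i\in Z_i\setminus Z_{i+1}$. Then $w_i$ lies in $b(Z_i)$ but not in $b(Z_{i+1})$. It follows that the $w_i$ converge to the generic point of the chain $(b(Z_i))_i$, which therefore belongs to $Z$. This point is determined by the branch, and there are at most $2^{\aleph_0}$ branches.

For $m>1$, use induction to choose a point $w'$ with small orbit in the projection of $Z$ to $V_{m-1}(K)$. Let $c'$ realize $w'$. The stabilizer of $w'$ acts on the valued field $K(c')$, fixing $c'$. The fibre of $Z$ over $w'$ is a closed invariant subset of $V_1(K(c'))$, and the case $m=1$ applies to it.
\end{proof}

\subsection{Invariance over the algebraic closure}

In this subsection $\M$ is a monster model of an expansion, by externally definable sets, of a field $K$ of type (I) or (II). By Remark \ref{scheme} and Fact \ref{shelah}, $\M$ is NIP and its definable sets are externally definable in $K$. The next lemma adapts the generic types of balls used in \cite{HHM,HMR,Vic}.

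\begin{lemma}\label{onetype}
If $A=\acl(A)$, every $1$-type $p$ over $A$ has an $A$-invariant global extension.
\end{lemma}
\begin{proof}
We may assume that $D=p(\M)$ has more than one element. Fix $a\in D$, and put $I=\langle D-a\rangle=\langle D-D\rangle$ and $B=a+I$. Both $I$ and $B$ are $A$-invariant. Call an ultrafilter on $B$ \emph{generic} if it contains no set $a'+d\mm$ with $a'\in B$ and $0\ne d\in I$.

We shall find a generic ultrafilter $\U$ containing $D$, and show that $\U$ and $\tau\U$ contain the same externally definable subsets of $B$ for all $\tau\in\Aut(\M/A)$. The average type of $\U$ is then the required extension. Note that $\tau\U$ is again generic. By Proposition \ref{basic}, we need to examine $v(F(x))$ and $\chi_n(F(x))$ for nonzero polynomials $F=\sum_j\lambda_j(x-a)^j$ over an elementary extension of $K$.

\emph{Case 1: $I=d\Oo$.} The set $D$ meets at least two cosets of $d\mm$. If it met only finitely many, they would be $A$-definable, contradicting the completeness of $p$. So it meets infinitely many. Thus $\U$ exists, and $K$ is of type (I). For $x\in B$ outside finitely many cosets of $d\mm$, we have $v(F(x))=\min_j v(\lambda_jd^j)$. Hence all generic ultrafilters contain the same externally definable sets.

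\emph{Case 2: $I$ is not principal.} Finitely many of the sets $a'+d\mm$ lie in a single $a+d'\Oo$ with $d'\in I$, and this does not contain $D$. So $\U$ exists. The end segment $S=v(I\setminus0)$ has no least element. Say that a property holds \emph{eventually} if, for some $\gamma\in S$, it holds for all $x\in B$ with $v(x-a)<\gamma$. Every generic ultrafilter contains these sets.

For $i<j$ with $\lambda_i\lambda_j\ne0$, the function
\[
\gamma\longmapsto v(\lambda_j)-v(\lambda_i)+(j-i)\gamma
\]
is strictly increasing, so it meets $[-\rho_n,\rho_n]$ only finitely often. On a non-empty initial segment of $S$ it therefore stays above this interval or stays below it. Thus one term of $F$ eventually dominates all the others by more than $\rho_n$. For its index $j$, \eqref{rho} shows that eventually
\[
v(F(x))=v(\lambda_j)+jv(x-a),\qquad\chi_n(F(x))=\chi_n(\lambda_j)\chi_n(x-a)^j .
\]
By monotonicity, every inequality $v(F(x))\le v(F'(x))$ eventually has a constant truth value. So the externally definable sets in a generic ultrafilter depend only on the limits $\kappa_n$ of $\chi_n(x-a)$ along it.

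For $a'\in B$, eventually $v(a-a')>v(x-a)+\rho_n$, and so $\chi_n(x-a')=\chi_n(x-a)$. Hence $\kappa_n$ does not depend on the base point. Computing it at $a$ for $\U$ and at $\tau a$ for $\tau\U$ gives the same result.
\end{proof}

\begin{corollary}\label{invariant}
Every non-empty closed $\emptyset$-invariant subset of $V_m(K)$ contains an $\acl(\emptyset)$-invariant point.
\end{corollary}
\begin{proof}
Put $A=\acl(\emptyset)$. By Proposition \ref{orbit}, the set contains a point $w$ with at most $2^{\aleph_0}$ conjugates under $\Aut(\M)$. Fix $d$. Call two pairs $(P,Q)\in K[y]_{\le d}^2$ equivalent if $w'(P)\le w'(Q)$ holds for the same conjugates $w'$ of $w$. This relation is invariant and has boundedly many classes. So the terms of any infinite indiscernible sequence are equivalent.

Let $b,b'$ be pairs with the same type over $A$. By Lemma \ref{onetype} and Fact \ref{hp}, this type has an $A$-invariant global extension. Let $(b_i)$ be a Morley sequence of it over $Abb'$. Both $b,b_0,b_1,\dots$ and $b',b_0,b_1,\dots$ are indiscernible, so $b$ and $b'$ are equivalent. Thus $w$ is $A$-invariant.
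\end{proof}

\section{Coding finite sets of modules}\label{finite}

The plan of coding a finite set by a type on a symmetric power comes from \cite{Hru,J1}. Generic elements attached to triangular bases, and the use of one common generic radius for several conjugate balls, appear in \cite[Section 6]{Vic}. We combine these devices into a purely algebraic statement.

\begin{proposition}\label{sym}
Let $(K,v)$ be any valued field and let $\mathcal F=\{W_1,\dots,W_s\}$ be a set of submodules of $K^r$. There are $m$ and $w\in V_m(K)$ such that an automorphism of $(K,v)$ preserves $w$ if and only if it permutes $\mathcal F$.
\end{proposition}
\begin{proof}
Let $K^*$ be as in Fact \ref{lift}, with valuation ring $\Oo^*$. Let $G$ be the group of automorphisms of $(K^*,v)$ that preserve $K$ and permute $\mathcal F$. Put $W_i^*=\Oo^*W_i$. Since finitely generated submodules of $W_i$ are free, $W_i^*\cap K^r=W_i$.

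Write $I_{ij}=I_j(W_i^*)$. For fixed $j$, the group $G$ permutes the finite chain $\{I_{1j},\dots,I_{sj}\}$ and respects inclusion. Hence it fixes every $I_{ij}$.

\emph{Step 1: weights.} List the distinct pairs $(j,I_{ij})$ in an order along which $j$ is non-decreasing. We assign a weight $\delta$ to each pair $(j,I)$ in turn, enlarging the divisible group $v(K^{*\times})$ as we go. Let $\Gamma'$ be the divisible ordered group built so far.

If $I=K^*$, put $\delta=\infty$. Otherwise let
\[
E=\{\gamma\in\Gamma':\gamma+v(\lambda)\ge0\text{ for all }\lambda\in I\}.
\]
If $I=\lambda\Oo^*$ with $\lambda\neq0$, put $\delta=-v(\lambda)=\min E$. In the remaining case, adjoin a new element $\delta$ with $\Gamma'\setminus E<\delta<E$.

Each $E$ is $G$-invariant. So, inductively, the action of $G$ on values extends to the new group and fixes all weights. Let $\delta_{ij}$ be the weight of $(j,I_{ij})$. We have
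\begin{equation}\label{weight}
I_{ij}=\{\lambda\in K^*:v(\lambda)+\delta_{ij}\ge0\}.
\end{equation}
Indeed, this is clear in the first two cases. In the last one, $-v(\lambda)\notin E$ for $0\neq\lambda\in I$, while $-v(\lambda)\in E$ for $\lambda\notin I$. We also have
\begin{equation}\label{mono}
j<l\ \text{ and }\ gI_{il}\subseteq I_{ij}\quad\Longrightarrow\quad v(g)+\delta_{ij}\ge\delta_{il}.
\end{equation}
To see this, suppose that $v(g)+\delta_{ij}$ is finite. Then $I_{il}\ne K^*$, and by \eqref{weight} this element belongs to the set $E$ used to define $\delta_{il}$.

\emph{Step 2: an equivariant valuation.} Take variables $Y_{ij}$, and write $Y_i(x)=\sum_jx_jY_{ij}$ for $x\in(K^*)^r$. By Fact \ref{split}, choose a splitting basis $(u_{ij})_j$ of each $W_i^*$. The linear forms $Y_i(u_{ij})$ are coordinates for $K^*[Y]$. Let $\tilde w$ be the monomial valuation in these coordinates with weights $\delta_{ij}$:
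\[
\tilde w\Bigl(\sum_\alpha a_\alpha\prod_{i,j}Y_i(u_{ij})^{\alpha_{ij}}\Bigr)=\min_\alpha\Bigl(v(a_\alpha)+\sum_{i,j}\alpha_{ij}\delta_{ij}\Bigr).
\]
By \eqref{weight},
\begin{equation}\label{recover}
W_i=\{x\in K^r:\tilde w(Y_i(x))\ge0\}.
\end{equation}

We claim that $\tilde w$ does not depend on the bases. Any other splitting basis has the form $u'_{il}=u_{il}+\sum_{j<l}g_{ijl}u_{ij}$ with $g_{ijl}I_{il}\subseteq I_{ij}$. By \eqref{mono}, $\tilde w(Y_i(u'_{il}))\ge\delta_{il}$. So $\tilde w$ is pointwise at least the valuation defined by the new bases, and symmetry gives equality.

Let $\sigma\in G$, with $\sigma W_i=W_{\pi(i)}$. Extend it to $K^*[Y]$ by $Y_{ij}\mapsto Y_{\pi(i)j}$. It sends $Y_i(u_{ij})$ to $Y_{\pi(i)}(\sigma u_{ij})$. Now $(\sigma u_{ij})_j$ is a splitting basis of $W^*_{\pi(i)}$, and $\delta_{\pi(i)j}=\delta_{ij}$. By the claim, this extension preserves $\tilde w$.

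\emph{Step 3: symmetrization.} Let $z(Y)$ be the tuple of coefficients of
\[
\prod_{i=1}^s\Bigl(T+\sum_{j=1}^rY_{ij}U_j\Bigr)\in\Z[Y][T,U_1,\dots,U_r],
\]
and define $w(P)=\tilde w(P(z(Y)))$ for polynomials $P$ over $K$. By Fact \ref{lift} and Step 2, every automorphism of $(K,v)$ permuting $\mathcal F$ preserves $w$.

Conversely, suppose that $\sigma$ preserves $w$. Let $\ell=(\ell_1,\dots,\ell_s)$ realize $\tilde w$ in an algebraically closed valued field, and put $c=z(\ell)$. The $\ell_{ij}$ are algebraic over $K(c)$. The map $\sigma$ extends to a valued field automorphism of $K(c)$ fixing $c$, and then to one of $K(c)^{alg}$. By unique factorization, this extension permutes the vectors $\ell_i$. By \eqref{recover}, $\sigma$ permutes the $W_i$.
\end{proof}

\begin{corollary}
In any expansion of any valued field, the code of a finite set of definable submodules of $K^r$ is interdefinable with the code of a single definable submodule.
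\end{corollary}
\begin{proof}
Let $e$ be the code of the finite set. The valuation of Proposition \ref{sym} is $e$-invariant. By Proposition \ref{code}, $e$ is definable from the codes of the $e$-definable submodules. Finitely many of them suffice, and we take their product.
\end{proof}

\section{Invariant orderings}\label{ord}

\begin{lemma}\label{fixed}
Let $G$ be a group of automorphisms of an ordered field $K$. Every non-empty closed $G$-invariant set of quantifier-free $m$-types over $K$, in the language of ordered fields, contains a fixed point.
\end{lemma}
\begin{proof}
For $m=1$, the types are the points and the cuts of the real closure of $K$. They are linearly ordered, $G$ respects the order, and the sets $\{q:q\le q_0\}$ are closed. By compactness our set has a least element, which is fixed. The induction on $m$ is as in Proposition \ref{orbit}.
\end{proof}

\begin{lemma}\label{extend}
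Let $K$ be an ordered field and let $Y\subseteq K^r$ be a set whose convex hull omits $0$. Then $Y$ is contained in an ordering of $K^r$ that is $\emptyset$-definable in $(K,Y)$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $C$ be the set of non-empty positive linear combinations of elements of $Y$. It omits $0$, and it is $\emptyset$-definable by Carath\'eodory's theorem. By induction, $V=K^{r-1}\times0$ has a $\emptyset$-definable ordering containing $C\cap V$. Let
\[
D=\{x\in V: x\le x'\text{ for some }x'\in V\text{ with }e_r-x'\in C\}.
\]
Extend the ordering to $K^r$ by letting $e_r$ realize the cut whose lower part is $D$.

Up to a positive scalar, an element of $C\setminus V$ is $e_r-x$ or $x-e_r$ with $x\in V$. In the first case $x\in D$, so the element is positive. In the second case we must check that $x\notin D$. If $x\le x'$ and $e_r-x'\in C$, then adding gives $x-x'\in C\cap V$. So $x>x'$, a contradiction.
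\end{proof}

\begin{proposition}\label{codeord}
Let $\M$ be a monster model of an expansion of an ordered field $K$. Let $\sigma$ be an automorphism of the ordered field that preserves every $\emptyset$-definable ordering of $K^r$. Then $\sigma$ preserves every $\emptyset$-invariant ordering $\Pi$ of $K^r$.
\end{proposition}
\begin{proof}
Otherwise there is $x\in\Pi$ with $x'=-\sigma x\in\Pi$. All realizations of $\tp(x)$ and $\tp(x')$ lie in $\Pi$, so their convex hull omits $0$. By Carath\'eodory's theorem and compactness, some $\emptyset$-definable set containing $x$ and $x'$ has the same property. Lemma \ref{extend} gives a $\emptyset$-definable ordering containing $x$ and $x'$. It then contains both $\sigma x$ and $-\sigma x$, which is impossible.
\end{proof}

\section{Elimination of imaginaries}\label{final}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
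The conclusion depends only on the theory of $(K,X)$. By Remark \ref{scheme}, we may assume that $\M=(K,X)$ is a monster model. By Proposition \ref{basic}, there is a basic formula $\varphi(x,y)$ for which
\[
\Sigma=\{\tp_\Ll(c/K):\varphi(K,c)=X\}
\]
is non-empty. This set of types is closed and invariant under $\Aut(\M)$.

\emph{Types (I) and (II).} Put $A=\acl(\emptyset)$, computed in $\M$. The image of $\Sigma$ in $V_m(K)$ is closed and invariant. By Corollary \ref{invariant}, there is $c$ with $\varphi(K,c)=X$ whose valuation $w$ is $A$-invariant.

An $\Ll$-automorphism that preserves every $A$-definable submodule preserves $w$ by Proposition \ref{code}. It therefore preserves $X$ by Proposition \ref{determine}. By Lemma \ref{beth}, $X$ is $\emptyset$-definable from finitely many $A$-definable submodules, hence from their product $W_0$. Write $X=\psi[W_0]$, where $\psi$ is a parameter-free formula of $\Ll$ with one extra predicate.

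The orbit $\mathcal F$ of $W_0$ under $\Aut(\M)$ is finite, and $X=\psi[W']$ for every $W'\in\mathcal F$. The valuation that Proposition \ref{sym} attaches to $\mathcal F$ is $\emptyset$-invariant. Let $\sigma$ be an $\Ll$-automorphism that preserves every $\emptyset$-definable submodule. By Proposition \ref{code} it preserves that valuation, so $\sigma W_0\in\mathcal F$. Thus
\[
\sigma X=\psi[\sigma W_0]=X .
\]
By Lemma \ref{beth} again, $X$ is $\emptyset$-definable from finitely many submodules that are $\emptyset$-definable in $\M$. Let $W$ be their product.

\emph{Type (III).} Apply Lemma \ref{fixed} to the quantifier-free ordered field parts of the types in $\Sigma$. We obtain $c$ with $\varphi(K,c)=X$ such that each set
\[
\Pi_d=\{P\in K[y]_{\le d}:P(c)>0\}
\]
is $\emptyset$-invariant. Complete $\Pi_d$ to an ordering by using, on the subspace $\{P:P(c)=0\}$, either the lexicographic order or its reverse. Both orderings are $\emptyset$-invariant, and their intersection is $\Pi_d$.

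By Propositions \ref{codeord} and \ref{determine}, an $\Ll$-automorphism preserving all $\emptyset$-definable orderings preserves $X$. By Lemma \ref{beth}, $X$ is $\emptyset$-definable from finitely many of them. Let $W$ be their lexicographic product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Work in a monster model of $T$. An imaginary $e$ is the code of a definable set $X$, namely its equivalence class. By Remark \ref{scheme} and Fact \ref{shelah}, $X$ is externally definable in the $\Ll$-reduct. Let $W$ be given by Theorem \ref{main1}. It is definable, and an automorphism preserves $X$ if and only if it preserves $W$. So $e$ is interdefinable with the code of $W$.
\end{proof}

\begin{corollary}
Up to interdefinability, the expansions of $K$ by externally definable sets are exactly its expansions by submodules (types (I), (II)) or by orderings (type (III)) of the spaces $K^r$. If $K$ is a maximal valued field of type (I) or (II), then with parameters they are exactly its expansions by end segments of $\Gamma$.
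\end{corollary}
\begin{proof}
By Lemma \ref{cara}, a submodule agrees on each finite set with the span of $r$ vectors. By Gordan's theorem, an ordering agrees on each finite set with an open half-space. So both are externally definable by Remark \ref{scheme}, as was observed for modules in \cite{CM}. Theorem \ref{main1} gives the converse. The last statement follows from Fact \ref{split}, since $I_j(W)$ is definable from $W$ and corresponds to an end segment of $\Gamma$.
\end{proof}

\subsection{Split modules do not suffice}

\begin{proposition}\label{example}
There are an algebraically closed valued field $K$, a submodule $W\subseteq K^2$ and a coset of $W$ whose code is not interdefinable in $(K,W)$ with any imaginary of the pure valued field. Nor is it interdefinable with a tuple of such imaginaries and codes of split modules.
\end{proposition}
\begin{proof}
Let $K_0$ be the algebraic closure of $\mathbb C(t^\R)$ in the Hahn field $\mathbb C((t^\R))$. Its elements have finitely many terms below each bound, since the series with this property form an algebraically closed field. Put $\beta=\sum_{n\ge1}t^{1-1/n}$. The values $v(\beta-a)$ for $a\in K_0$ are less than $1$ and have supremum $1$. Let
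\[
W_0=\{(x,y)\in\Oo_{K_0}^2:v(y-\beta x)\ge1\}.
\]
For $0<v(x)<1$, the set $\{a\in K_0:(x,ax)\in W_0\}$ is the non-empty ball of $K_0$ given by $v(a-\beta)\ge1-v(x)$. These balls form a chain with empty intersection. As $K_0$ is elementarily equivalent to a maximal field, $W_0$ is not definable in $K_0$.

Let $c$ realize the generic type of $\Oo^2$ over $K_0$, that is, the Gauss valuation. This type is definable. Put $K=K_0(c)^{alg}$ and $W=\Oo_KW_0$, so that $W\cap K_0^2=W_0$. The value group of $K$ is $\R$. So all submodules of $K$, and hence all split modules, are definable in the pure valued field. It is therefore enough to prove the first assertion.

Suppose that the code of $c+W$ is interdefinable with an imaginary $s$ of the pure valued field. Every valued field automorphism of $K$ over $K_0$ preserves $W$. So it fixes $s$ if and only if it preserves $c+W$. In particular $s$ is fixed by the automorphisms over $K_0(c)$. As $s$ is algebraic over $K_0(c)$, we get $s=g(c)$ for a function $g$ that is $K_0$-definable in the pure valued field.

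For $u\in\Oo_{K_0}^2$, the map $c\mapsto c+u$ extends to an automorphism of $K$ over $K_0$. This automorphism preserves $c+W$ exactly when $u\in W_0$. Hence
\[
W_0=\{u\in\Oo_{K_0}^2:g(c+u)=g(c)\}.
\]
The right-hand side is definable in $K_0$ because $\tp(c/K_0)$ is definable. This is a contradiction.
\end{proof}

\end{document}
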